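\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Q}{\mathscr{Q}}

\begin{document}

\title[The affine curve diffusion flow]{Global existence and convergence of the sixth-order affine curve diffusion flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $H^{-1}$-gradient flow of the equi-affine length, a sixth-order area-preserving flow of plane curves. With no symmetry or smallness hypothesis, we prove that every smooth strictly convex closed curve stays strictly convex for all time and converges exponentially to a fixed ellipse of the same area. At positive times our estimates for the affine curvature depend on the initial curve only through its area. Consequently the flow can be started from an arbitrary convex body, and ellipses are its only closed convex ancient solutions.
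\end{abstract}

\subjclass[2020]{53A15, 53E40, 35K25, 52A10}
\keywords{equi-affine geometry; curve diffusion; higher-order curvature flow; asymptotic behavior}

\maketitle

\section{Introduction}

This paper concerns the counterpart of Mullins' curve diffusion flow in equi-affine geometry. It belongs to the class of \textit{area-preserving curvature flows}, in which the constraint is usually imposed in one of three ways. One may add a nonlocal term to the velocity, as Gage \cite{Gag86} did for curve shortening. One may fix an origin and use a Minkowski formula, as Guan and Li \cite{GL15} did. Or one may take the velocity to be a derivative along the curve, as in Mullins' law \cite{Mul57}. The third method gives an equation that is both local and translation invariant, but it raises the order.

Equi-affine geometry studies the invariants of the group $\mathrm{SA}(2)=\mathrm{SL}(2)\ltimes\mathbb{R}^2$. Throughout, a \textit{strictly convex curve} is a smooth, closed, embedded plane curve $\gamma$ of positive Euclidean curvature, oriented counterclockwise. Its equi-affine arc length $s$ is determined by $[\gamma_s,\gamma_{ss}]=1$, where $[\cdot,\cdot]$ is the determinant. Its affine normal, affine curvature and affine length are
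\[
\N=\gamma_{ss},\qquad \K=[\gamma_{ss},\gamma_{sss}],\qquad \LL=\oint ds .
\]

The affine flows of second and fourth order are well understood on convex curves. Sapiro and Tannenbaum \cite{ST94} and Andrews \cite{And96} showed that the flow $\gamma_t=\N$ shrinks them to elliptical points, and Andrews \cite{And00} started this flow from arbitrary convex sets. The $L^2$-gradient flow of $\LL$ is $\gamma_t=-\K\N$, which has order four. Andrews \cite{And99} proved that its solutions exist for all time and become elliptical as they expand to infinity. Recently Jiang, Pan and Zhang \cite{JPZ26} constructed an area-preserving fourth-order flow from the affine Minkowski formula. Their flow depends on the choice of an origin. For smooth origin-symmetric strictly convex curves they proved long-time existence and convergence to a circle modulo $\mathrm{SL}(2)$.

Here we impose the area constraint in Mullins' way. This leads to the \textit{affine curve diffusion flow}
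\begin{equation}\label{flow}
\left\{
\begin{aligned}
&\frac{\partial\gamma}{\partial t}=\K_{ss}\,\N,\\
&\gamma(\cdot,0)=\gamma_0 .
\end{aligned}
\right.
\end{equation}
Up to a constant factor, \eqref{flow} is the steepest ascent of $\LL$ with respect to the $H^{-1}(ds)$ inner product. It is a parabolic equation of order six, and it commutes with $\mathrm{SA}(2)$.

\begin{rem}
Six is the lowest possible order for a local parabolic flow that preserves area and commutes with $\mathrm{SA}(2)$. An invariant velocity of order at most four has the form $F(\K)\N$ up to a tangential term. Testing on ellipses shows that it preserves area only if $F=0$ on $(0,\infty)$, and an equation of order five is not parabolic.
\end{rem}

Flows of higher order have no maximum principle, and in Euclidean geometry their behavior reflects this. The curve diffusion flow can destroy convexity \cite{GI99} and embeddedness \cite{GI98}, and so can a large class of other higher-order flows \cite{Bla10}. Convergence to a circle has been proved under a smallness condition by Wheeler \cite{Whe13} for curve diffusion, by Parkins and Wheeler \cite{PW16} for its polyharmonic versions, and by Andrews, McCoy, Wheeler and Wheeler \cite{AMWW20} for the sixth-order ideal flow. For the area-constrained elastic flow, Hauser, Scharrer and West \cite{HSW26} obtain convergence under an energy bound and also exhibit initial curves whose length diverges.

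It is therefore natural to ask whether \eqref{flow} can lose convexity or become singular. To our knowledge this question has not been treated before. Our main result answers it for all strictly convex curves.

\begin{thm}\label{A}
For every strictly convex curve $\gamma_0$, the flow \eqref{flow} has a unique smooth strictly convex solution on $[0,+\infty)$. As $t\to+\infty$, the support function of $\gamma(\cdot,t)$ converges exponentially in every $C^j$ norm to that of an ellipse enclosing the same area as $\gamma_0$. If this area is $\pi$, then for all $n\ge0$ and $\tau>0$,
\begin{equation}\label{universal}
\left|\partial_s^n(\K-1)\right|\le C(n,\tau)\,e^{-ct}\qquad\text{for } t\ge\tau,
\end{equation}
where $c>0$ is an absolute constant and $C(n,\tau)$ is independent of $\gamma_0$.
\end{thm}

No renormalization by affine maps is needed for the convergence. Since \eqref{universal} does not involve the initial curve, we can also treat singular initial data, such as polygons, and ancient solutions.

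\begin{thm}\label{B}
\begin{enumerate}
\item[(i)] Let $\Omega_0\subset\mathbb{R}^2$ be any compact convex set with nonempty interior. There is a smooth strictly convex solution of $\gamma_t=\K_{ss}\N$ on $(0,+\infty)$ whose enclosed regions $\Omega_t$ have the same area as $\Omega_0$ and tend to $\Omega_0$ in the Hausdorff metric as $t\to0$. It converges to an ellipse as in Theorem~\ref{A}.
\item[(ii)] Every smooth strictly convex solution on an interval $(-\infty,T)$ is a stationary ellipse.
\end{enumerate}
\end{thm}

We do not claim uniqueness in part (i).

The strategy comes from \cite[Section 4]{JPZ26}. There the deficit of the total affine curvature $\oint\K\,ds$ is controlled by adding to it a multiple of a monotone isoperimetric deficit, namely the Blaschke--Santal\'o deficit. The use of $\oint\K\,ds$ and of the Aleksandrov--Fenchel inequality in this subject goes back to Andrews \cite{And96,And99}. For \eqref{flow} we replace the Blaschke--Santal\'o deficit by that of the affine isoperimetric inequality. The new difficulty is the cubic term $\oint\K\K_s^2\,ds$, which has the same scaling as the dissipation $\oint\K_{ss}^2\,ds$ and cannot be absorbed by interpolation. We control it in Lemma~\ref{key} by inserting a non-polynomial test function into the Aleksandrov--Fenchel inequality. The lemma gives the constant $2/5$, and the argument needs a constant below $1/2$.

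Section~\ref{sec:prelim} fixes notation and recalls two affine inequalities. Section~\ref{sec:basic} contains the short-time existence and the evolution equations. In Section~\ref{sec:total} we construct the Lyapunov functional and prove that it decays at a universal rate. Derivative estimates follow in Section~\ref{sec:energy}, and the two theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $\gamma$ be a strictly convex curve with parameter $x$, enclosing a closed region $\Omega$ of area $A$. Then $ds=g\,dx$ with $g=[\gamma_x,\gamma_{xx}]^{1/3}$. The affine tangent $\T=\gamma_s$ and the affine normal satisfy
\begin{equation}\label{frenet}
[\T,\N]=1,\qquad \T_s=\N,\qquad \N_s=-\K\,\T .
\end{equation}
We regard functions on $\gamma$ as $\LL$-periodic functions of $s\in\mathbb{R}$. We write $\|\cdot\|_p$ for the norm of $L^p(ds)$ and $f_{s^n}$ for $\partial_s^nf$.

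Let $\mathbf n=(\cos\theta,\sin\theta)$ be the outward unit normal and $\mathbf t=\mathbf n_\theta$. Let $h(\theta)$ be the Euclidean support function, and put $r=h_{\theta\theta}+h>0$ and $\phi=r^{-1/3}$. From $\gamma_\theta=r\mathbf t$ we obtain
\begin{equation}\label{euclid}
ds=\phi^{-2}d\theta,\qquad \T=\phi^{-1}\mathbf t,\qquad \N=-\phi\,\mathbf n-\phi_\theta\,\mathbf t,\qquad \K=\phi^3(\phi_{\theta\theta}+\phi).
\end{equation}

We use the Gagliardo--Nirenberg inequality in the following form. If $v$ is smooth and periodic with mean zero, $0\le a<b$ are integers and $2\le p\le\infty$, then
\begin{equation}\label{GN}
\|v_{s^a}\|_p\le C\,\|v\|_2^{1-\lambda}\,\|v_{s^b}\|_2^{\lambda},\qquad \lambda=\frac1b\Big(a+\frac12-\frac1p\Big).
\end{equation}
By scaling, $C=C(a,b,p)$ does not depend on the period.

\subsection{Affine Geometric Inequalities}

The first inequality is due to Blaschke; see \cite[Section 10.5]{Sch14}.

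\begin{prop}[Affine isoperimetric inequality]\label{iso}
Every strictly convex curve satisfies $\LL^3\le 8\pi^2A$.
\end{prop}

The second is Minkowski's inequality for mixed areas, written in affine terms as in \cite{And96}.

\begin{prop}[Aleksandrov--Fenchel inequality]\label{AF}
For every strictly convex curve and every $f\in H^1(\gamma)$,
\[
\oint\K f^2\,ds\le\oint f_s^2\,ds+\frac1{2A}\Big(\oint f\,ds\Big)^2 .
\]
\end{prop}

\begin{proof}
By density we may assume that $f$ is smooth. Let $V(u_1,u_2)=\frac12\int_0^{2\pi}(u_1u_2-u_{1,\theta}u_{2,\theta})\,d\theta$, so that $V(h,h)=A$. Minkowski's inequality \cite[Section 7.2]{Sch14} states that $V(u,h)^2\ge V(u,u)V(h,h)$ whenever $u$ is a support function. The difference of the two sides is unchanged when a multiple of $h$ is added to $u$, so the inequality holds for every smooth $u$. For $u=\phi f$, the formulas \eqref{euclid} give
\[
2V(u,h)=\oint f\,ds,\qquad 2V(u,u)=\oint(\K f^2-f_s^2)\,ds ,
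\]
and the claim follows.
\end{proof}

Suppose now that $A=\pi$. Then $\LL\le2\pi$, and Proposition~\ref{AF} with the Cauchy--Schwarz inequality yields
\begin{equation}\label{hardy}
\oint(\K-1)f^2\,ds\le\oint f_s^2\,ds\qquad\text{for all } f\in H^1(\gamma).
\end{equation}
The choice $f=1$ gives $\oint\K\,ds\le\LL$. Hence the two deficits
\[
\D=2\pi-\oint\K\,ds,\qquad \M=2\pi-\LL
\]
satisfy $0\le\M\le\D$. We also set
\[
E_n=\oint\K_{s^n}^2\,ds,\qquad \eta=\max\K-\min\K .
\]
Wirtinger's inequality and the bound $\eta\le\frac12\oint|\K_s|\,ds$ give
\begin{equation}\label{wirt}
E_1\le E_2,\qquad \eta^2\le\frac{\LL}4E_1\le\frac\pi2E_1 .
\end{equation}

\section{Basic properties of the flow}\label{sec:basic}

By \eqref{euclid}, the support function of a solution of \eqref{flow} satisfies
\begin{equation}\label{scalar}
h_t=-r^{-1/3}\K_{ss}=\frac1{3r^4}\,\partial_\theta^6h+F(h,h_\theta,\dots,\partial_\theta^5h),
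\end{equation}
where $F$ is smooth on $\{r>0\}$. Conversely, if $h$ solves \eqref{scalar} with $r>0$, then the curves $h\mathbf n+h_\theta\mathbf t$ move with velocity $\K_{ss}\N+\beta\T$ for some smooth $\beta$. Composing with the flow of the vector field $-\beta\partial_s$ removes the tangential term. Thus \eqref{flow} and \eqref{scalar} are equivalent.

\begin{prop}[Short-time existence]\label{short}
For every strictly convex $\gamma_0$, the flow \eqref{flow} has a unique smooth strictly convex solution on a maximal interval $[0,T)$, where $0<T\le+\infty$.
\end{prop}

\begin{proof}
Consider an equation $u_t=a\,\partial_\theta^6u+b$ on $S^1$, where $a>0$ and $b$ are smooth functions of $u,\dots,\partial_\theta^5u$. For smooth initial data it has a unique smooth solution for a short time \cite[Theorem 1.1]{MM12}. This applies to \eqref{scalar} after the coefficients are modified on the set where $r<\frac12\min r(\cdot,0)$.
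\end{proof}

\subsection{Evolution Equations and Monotone Quantities}

The next formulas are known; see \cite{And99} and \cite[Section 3]{JPZ26}. We include the short derivation.

\begin{prop}\label{evo}
Let a family of strictly convex curves satisfy $\gamma_t=\alpha\N$, and let $\varphi$ be a smooth function on $\mathbb{R}^2$. Then
\begin{itemize}
\item[(i)] $\displaystyle g_t/g=\tfrac13(\alpha_{ss}-2\alpha\K)$,
\item[(ii)] $\displaystyle \K_t=\tfrac13\big(\alpha_{ssss}+5\alpha_{ss}\K+5\alpha_s\K_s+\alpha\K_{ss}+4\alpha\K^2\big)$,
\item[(iii)] $\displaystyle \LL_t=-\tfrac23\oint\alpha\K\,ds$,
\item[(iv)] $\displaystyle \Big(\oint\K\,ds\Big)_t=\tfrac23\oint\K(\alpha_{ss}+\alpha\K)\,ds$,
\item[(v)] $\displaystyle \frac d{dt}\int_{\Omega_t}\varphi=-\oint\alpha\,\varphi(\gamma)\,ds$.
\end{itemize}
\end{prop}

\begin{proof}
Put $q=g_t/g$ and $p=\alpha\K+q$. From $\partial_t\partial_s=\partial_s\partial_t-q\partial_s$ and \eqref{frenet},
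\[
\T_t=\alpha_s\N-p\T,\qquad \N_t=(\alpha_{ss}-p-q)\N-(\alpha_s\K+p_s)\T .
\]
Differentiating $[\T,\N]=1$ gives $\alpha_{ss}=2p+q$. This proves (i) and (iii), and shows that $p=\frac13(\alpha_{ss}+\alpha\K)$. The $\T$-component of the identity $(\N_s)_t=(\N_t)_s-q\N_s$ reads
\[
\K_t=p_{ss}+(\alpha_s\K)_s+(2p-q)\K .
\]
Expanding the right-hand side gives (ii). Integrating gives $\oint(\K_t+q\K)\,ds=2\oint p\K\,ds$, which is (iv). Finally, the outward normal velocity times the Euclidean length element is $[\gamma_t,\gamma_s]\,ds=-\alpha\,ds$, which gives (v).
\end{proof}

Taking $\alpha=\K_{ss}$ and integrating by parts, we obtain the following.

\begin{prop}\label{monotone}
Along \eqref{flow} the enclosed area is constant, and
\[
\LL_t=\frac23E_1,\qquad \Big(\oint\K\,ds\Big)_t=\frac23\Big(E_2-2\oint\K\K_s^2\,ds\Big).
\]
\end{prop}

If $\gamma(\cdot,t)$ is a solution, then so is $\lambda\gamma(\cdot,\lambda^{-4}t)$ for every $\lambda>0$. \textit{From now on all curves are normalized to enclose area $\pi$.} Unless stated otherwise, $\gamma$ is a smooth strictly convex solution of \eqref{flow} on $[0,T)$.

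\section{Bounding the total affine curvature}\label{sec:total}

The aim of this section is a bound for $\D$ that is independent of the initial curve. Proposition~\ref{monotone} shows that we must compare $\oint\K\K_s^2\,ds$ with $\frac12E_2$. The following lemma does this.

\begin{lem}\label{key}
Let $k$ be a smooth periodic function such that $\oint kf^2\,ds\le\oint f_s^2\,ds$ for every periodic Lipschitz function $f$. Then
\[
\oint k\,k_s^2\,ds\le\frac25\oint k_{ss}^2\,ds .
\]
\end{lem}

\begin{proof}
Write $k_+=\max\{k,0\}$ and
\[
I=\oint kk_s^2\,ds,\quad X=\oint k_+k_s^2\,ds,\quad Y=\oint k_+^4\,ds,\quad Z=\oint k_{ss}^2\,ds .
\]
We apply the hypothesis to the Lipschitz function
\[
f=k_+^{3/2}+|k_s| .
\]
Almost everywhere,
\[
kf^2=k_+^4+2k_+^{5/2}|k_s|+kk_s^2,\qquad
f_s^2\le\frac94k_+k_s^2+3k_+^{1/2}|k_s|k_{ss}+k_{ss}^2 .
\]
Since $2|k_s|k_{ss}=(|k_s|k_s)_s$, integration by parts gives, for every $\epsilon>0$,
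\[
\oint\max\{k,\epsilon\}^{1/2}\,|k_s|k_{ss}\,ds=-\frac14\int_{\{k>\epsilon\}}k^{-1/2}|k_s|^3\,ds .
\]
Let $\epsilon\to0$, using uniform convergence on the left and monotone convergence on the right. The hypothesis then becomes
\[
Y+I+\int_{\{k>0\}}\Big(2k^{5/2}|k_s|+\frac34k^{-1/2}|k_s|^3\Big)ds\le\frac94X+Z .
\]
By the inequality of arithmetic and geometric means, the integrand is at least $\sqrt6\,kk_s^2$. Since $\sqrt6>\frac94$, we conclude that
\begin{equation}\label{key1}
Y+I\le Z .
\end{equation}
On the other hand, $\oint k_+^2k_{ss}\,ds=-2X$, and so
\begin{equation}\label{key2}
0\le\oint(k_+^2+k_{ss})^2\,ds=Y-4X+Z .
\end{equation}
As $I\le X$, inequalities \eqref{key2} and \eqref{key1} give $4I\le Y+Z\le2Z-I$.
\end{proof}

\begin{rem}
Neither summand of $f$ suffices in this argument. The test function $|k_s|$ gives the constant $1$. The test function $k_+^{3/2}$, combined with $2X\le\sqrt{YZ}$, gives $9/16$. The gain comes from the cross terms.
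\end{rem}

Following the idea of \cite{JPZ26}, we combine the two deficits into
\[
\Q=\D+2\M,\qquad\text{so that}\qquad \D\le\Q\le3\D .
\]

\begin{prop}\label{lyap}
Along the flow, $\displaystyle \Q_t\le-\frac2{15}E_2$.
\end{prop}

\begin{proof}
By \eqref{hardy}, Lemma~\ref{key} applies to $k=\K-1$ and gives $\oint\K\K_s^2\,ds\le\frac25E_2+E_1$. Proposition~\ref{monotone} then yields
\[
\D_t\le-\frac2{15}E_2+\frac43E_1,\qquad \M_t=-\frac23E_1 .\qedhere
\]
\end{proof}

To obtain decay, we bound the deficits in terms of the dissipation.

\begin{lem}\label{osc}
Let $\gamma$ be a strictly convex curve enclosing area $\pi$, and let $\omega=2\pi/\LL$. Then
\begin{equation}\label{range}
\min\K\le1\le\omega^2\le\max\K,
\end{equation}
and
\begin{equation}\label{D-eta}
\D\le2\pi\min\{\eta,\,2\eta^2\}.
\end{equation}
\end{lem}

\begin{proof}
The first two inequalities in \eqref{range} follow from $\oint\K\,ds\le\LL\le2\pi$. By \eqref{frenet}, the functions $y=[\T,e]$, $e\in\mathbb{R}^2$, form a two-dimensional space $W$ of periodic solutions of $y_{ss}+\K y=0$. A nonzero $y\in W$ has exactly two zeros on $\gamma$, so it vanishes at both ends of an arc of length $\ell\le\LL/2$. On that arc,
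\[
\frac{\pi^2}{\ell^2}\int y^2\,ds\le\int y_s^2\,ds=\int\K y^2\,ds .
\]
Hence $\max\K\ge\omega^2$, which proves \eqref{range}.

Put $U=\omega^2-\K$. Then $|U|\le\eta$ by \eqref{range}. Since $\omega^2\LL\ge2\pi$,
\[
\D\le\oint U\,ds\le2\pi\eta .
\]
This proves \eqref{D-eta} when $\eta\ge\frac12$, so assume that $\eta<\frac12$.

Let $P$ be the orthogonal projection of $L^2(ds)$ onto the span of $\cos\omega s$ and $\sin\omega s$. On the kernel of $P$, the eigenvalues of $\partial_s^2+\omega^2$ are $\omega^2(1-j^2)$ with $j=0,2,3,\dots$, and all have modulus at least $1$. Every $y\in W$ satisfies $y_{ss}+\omega^2y=Uy$, so $\|y-Py\|_2\le\eta\|y\|_2$. It follows that
\[
\|y\|_2\le2\|Py\|_2,\qquad \|y-Py\|_2\le2\eta\|Py\|_2 .
\]
In particular $P$ is injective on $W$, so there are $y_1,y_2\in W$ with $Py_1=\cos\omega s$ and $Py_2=\sin\omega s$. Moreover
\[
\oint Uy_i\,Py_i\,ds=\oint(y_{i,ss}+\omega^2y_i)\,Py_i\,ds=0 ,
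\]
and therefore
\[
\oint U(Py_i)^2\,ds=-\oint U(y_i-Py_i)\,Py_i\,ds\le2\eta^2\|Py_i\|_2^2 .
\]
Summing over $i=1,2$ gives $\oint U\,ds\le2\eta^2\LL\le4\pi\eta^2$.
\end{proof}

\begin{prop}\label{decay}
There is an absolute constant $c_0>0$ such that, for all $t\in(0,T)$,
\[
\Q(t)\le\frac1{e^{c_0t}-1},\qquad \LL(t)\ge\min\{\pi,\,t^{1/6}\}.
\]
\end{prop}

\begin{proof}
By \eqref{D-eta} and \eqref{wirt}, we have $\D\le2\pi^2E_2$ and $\D^2\le2\pi^3E_2$. Hence $\Q+\Q^2\le(6\pi^2+18\pi^3)E_2$, and Proposition~\ref{lyap} gives
\[
\Q_t\le-c_0(\Q+\Q^2)
\]
with an absolute constant $c_0>0$. If $\Q(t)>0$, then $\Q>0$ on $[0,t]$ by monotonicity. On this interval $(1+\Q^{-1})_t\ge c_0(1+\Q^{-1})$, and integrating proves the first bound.

As long as $\LL\le\pi$, \eqref{range} gives $\eta\ge\omega^2-1\ge3\pi^2\LL^{-2}$. By \eqref{wirt},
\[
\LL_t=\frac23E_1\ge\frac{8\eta^2}{3\LL}\ge24\pi^4\LL^{-5},
\]
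so $(\LL^6)_t\ge1$. Since $\LL$ is nondecreasing, the second bound follows.
\end{proof}

The deficit $\D$ also controls a negative Sobolev norm of the curvature. Let $\bar\K=\LL^{-1}\oint\K\,ds$, and define the periodic function $v$ by
\begin{equation}\label{v}
v_s=\K-\bar\K,\qquad \oint v\,ds=0 .
\end{equation}

\begin{lem}\label{primitive}
For every strictly convex curve enclosing area $\pi$, we have $\|v\|_2^2\le2\D+12\pi\D^2$.
\end{lem}

\begin{proof}
By \eqref{hardy}, the symmetric bilinear form
\[
\mathcal B(f_1,f_2)=\oint\big(f_{1,s}f_{2,s}+(1-\K)f_1f_2\big)\,ds
\]
is nonnegative. Put $\delta=\mathcal B(1,1)=\D-\M\in[0,\D]$, so that $1-\K=\delta/\LL-v_s$. Let $\psi$ be the primitive of $v$ with mean zero. Then $\|\psi\|_\infty\le\LL^{1/2}\|v\|_2$, and integration by parts gives $\mathcal B(1,\psi)=\|v\|_2^2$ and
\[
\mathcal B(\psi,\psi)=\|v\|_2^2+\frac{\delta}{\LL}\|\psi\|_2^2+2\oint v^2\psi\,ds
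\le\|v\|_2^2\big(1+\LL\delta+2\LL^{1/2}\|v\|_2\big).
\]
The Cauchy--Schwarz inequality for $\mathcal B$ and Young's inequality now yield
\[
\|v\|_2^2\le\delta+\LL\delta^2+2\LL^{1/2}\delta\|v\|_2\le\delta+3\LL\delta^2+\frac12\|v\|_2^2 .
\]
The claim follows from $\LL\le2\pi$.
\end{proof}

Proposition~\ref{decay} and Lemma~\ref{primitive} have the following consequence.

\begin{cor}\label{low}
For every $\tau>0$ there is a constant $C$, depending only on $\tau$, such that for $\tau\le t<T$,
\[
\LL^{-1}+|\bar\K|\le C,\qquad \|v\|_2^2\le Ce^{-c_0t}.
\]
\end{cor}

\section{Energy Estimates}\label{sec:energy}

We now pass from Corollary~\ref{low} to bounds for all derivatives of $\K$. The method is the usual one for higher-order curve flows; compare \cite{DKS02} and \cite[Section 5]{JPZ26}. Here the interpolation starts from $\|v\|_2$.

Give the monomial $\K_{s^{i_1}}\cdots\K_{s^{i_\mu}}$, where $i_j\ge0$, the weight $\sum_j(i_j+2)$. We denote by $\mathcal P^d_m$ any linear combination, with universal coefficients, of monomials of weight $d$ having at least $m$ factors.

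\begin{lem}\label{structure}
For every $n\ge1$,
\[
\frac{dE_n}{dt}=-\frac23E_{n+3}+\oint\mathcal P^{2n+10}_3\,ds ,
\]
where no derivative of $\K$ of order greater than $n+2$ occurs in $\mathcal P^{2n+10}_3$.
\end{lem}

\begin{proof}
Proposition~\ref{evo} with $\alpha=\K_{ss}$ gives $g_t/g=\mathcal P^6_1$ and $\K_t=\frac13\K_{s^6}+\mathcal P^8_2$. By the commutation relation and induction,
\[
(\K_{s^n})_t=\frac13\K_{s^{n+6}}+\mathcal P^{n+8}_2 .
\]
Hence
\[
\frac{dE_n}{dt}=\frac23\oint\K_{s^n}\K_{s^{n+6}}\,ds+\oint\mathcal P^{2n+10}_3\,ds ,
\]
and the first integral equals $-E_{n+3}$.

A monomial of weight $2n+10$ with $\mu\ge3$ factors carries $2n+10-2\mu\le2n+4$ derivatives in total. If one factor has order $i>n+2$, we integrate by parts $i-n-2$ times. That factor then has order $n+2$, and the others carry at most $n+2$ derivatives together.
\end{proof}

\begin{prop}\label{energy}
For all $n\ge1$ and $\tau>0$ there is a constant $C=C(n,\tau)$ such that $E_n(t)\le C$ for $\tau\le t<T$.
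\end{prop}

\begin{proof}
We work on $[\tau/2,T)$. All constants depend only on $n$ and $\tau$. Put
\[
S=1+E_{n+3}^{1/2}=1+\|v_{s^{n+4}}\|_2 .
\]
Consider a monomial $\K_{s^{i_1}}\cdots\K_{s^{i_\mu}}$ from Lemma~\ref{structure}. We apply \eqref{GN} to $v$ with $a=i_j+1$, $b=n+4$ and $p=\mu$. Together with Corollary~\ref{low}, which also bounds the term $\bar\K$ that appears when $i_j=0$, this gives
\[
\|\K_{s^{i_j}}\|_\mu\le C\,S^{(i_j+\frac32-\frac1\mu)/(n+4)} .
\]
Since $\sum_ji_j=2n+10-2\mu$, H\"older's inequality yields
\[
\oint|\K_{s^{i_1}}\cdots\K_{s^{i_\mu}}|\,ds\le C\,S^{(2n+9-\frac\mu2)/(n+4)} .
\]
The exponent is less than $2$ because $\mu\ge3$. By Young's inequality,
\[
\frac{dE_n}{dt}\le-\frac13E_{n+3}+C .
\]
A second application of \eqref{GN} gives $E_n\le CE_{n+3}^{(n+1)/(n+4)}$. Thus
\[
\frac{dE_n}{dt}\le-C^{-1}E_n^{\,1+\frac3{n+1}}+C .
\]
For $C_1=C_1(n,\tau)$ large, the function $C_1\big(1+(t-\tau/2)^{-(n+1)/3}\big)$ is a supersolution of this differential inequality, and it tends to $+\infty$ as $t\downarrow\tau/2$. It therefore bounds $E_n$ on $(\tau/2,T)$.
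\end{proof}

\begin{cor}\label{pointwise}
The estimate \eqref{universal} holds for $\tau\le t<T$, with $c=c_0/4$.
\end{cor}

\begin{proof}
For $n\ge1$, integration by parts, Corollary~\ref{low} and Proposition~\ref{energy} give
\[
E_n=\|v_{s^{n+1}}\|_2^2\le\|v\|_2\,E_{2n+1}^{1/2}\le C(n,\tau)\,e^{-c_0t/2}.
\]
Now $\|\K_{s^n}\|_\infty^2\le2\pi E_{n+1}$ for $n\ge1$, since $\K_{s^n}$ has mean zero. For $n=0$ we use $|\K-1|^2\le\eta^2\le\frac\pi2E_1$, which follows from \eqref{range} and \eqref{wirt}.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec:proof}

The estimates so far are affine invariant, so they do not prevent the curves from drifting away or becoming arbitrarily eccentric. We first exclude both possibilities. Let $R=\max_{z\in\Omega}|z|$. Note that $R\ge1$ because $A=\pi$.

\begin{lem}\label{tangent}
Every strictly convex curve enclosing area $\pi$ satisfies $|\T|\le2R(1+\eta)^{1/2}$.
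\end{lem}

\begin{proof}
Let $|\T|$ attain its maximum $m$ at $s_0$. Put $e=\T(s_0)/m$ and $y=\langle\T,e\rangle$. Then $|y|\le m=y(s_0)$, so $y_s(s_0)=0$. By \eqref{range}, we have $|y_{ss}|=|\K y|\le(1+\eta)m$. Hence $y\ge m/2$ for $|s-s_0|\le\ell:=(1+\eta)^{-1/2}$, and
\[
m\ell\le\int_{s_0-\ell}^{s_0+\ell}y\,ds=\langle\gamma(s_0+\ell)-\gamma(s_0-\ell),e\rangle\le2R .\qedhere
\]
\end{proof}

\begin{prop}\label{confine}
There is an absolute constant $C$ such that $R(t)\le CR(0)$ on $[0,T)$. Moreover, if $\varphi$ is smooth on $\mathbb{R}^2$ with $|D\varphi|\le1$, then
\begin{equation}\label{weakcont}
\Big|\int_{\Omega_t}\varphi-\int_{\Omega_0}\varphi\,\Big|\le CR(0)\,t^{3/8}\qquad\text{for } 0\le t<\min\{1,T\}.
\end{equation}
\end{prop}

\begin{proof}
The integral $\oint|\T|\,ds$ is the Euclidean length of $\gamma$, which is at most $2\pi R$ by convexity. By Lemma~\ref{tangent}, $\|\T\|_2^2\le4\pi R^2(1+\eta)^{1/2}$. Proposition~\ref{evo}(v) and \eqref{wirt} then give
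\begin{equation}\label{moment}
\Big|\frac d{dt}\int_{\Omega_t}\varphi\,\Big|=\Big|\oint\K_s\langle D\varphi,\T\rangle\,ds\Big|\le CR\Lambda,\qquad \Lambda:=E_1^{1/2}+E_1^{5/8}.
\end{equation}
Since $\M_t=-\frac23E_1$, we have $\int_t^TE_1\,dt'\le\frac32\M(t)$. The right-hand side is at most $3\pi$, and by Proposition~\ref{decay} it is at most $Ce^{-c_0t}$ for $t\ge1$. Applying H\"older's inequality on time intervals of length at most one, we obtain
\begin{equation}\label{Lambda}
\int_0^T\Lambda\,dt\le C,\qquad \int_0^t\Lambda\,dt'\le Ct^{3/8}\quad\text{for } t<\min\{1,T\}.
\end{equation}

Let $J(t)=\int_{\Omega_t}(1+|z|^2)^{1/2}\,dz$. Clearly $J\le2\pi R$. If $z_0\in\Omega_t$ and $|z_0|=R$, then the set $\frac34z_0+\frac14\Omega_t$ lies in $\Omega_t$, has area $\pi/16$, and satisfies $|z|\ge R/2$ at each of its points. Hence $J\ge\pi R/32$.

By \eqref{moment} it follows that $|J_t|\le C\Lambda J$. Gronwall's inequality and \eqref{Lambda} give $R(t)\le CR(0)$. Integrating \eqref{moment} once more proves \eqref{weakcont}.
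\end{proof}

We can now return from affine quantities to the support function.

\begin{prop}[Uniform strict convexity]\label{convex}
For all $\tau>0$ and $j\ge0$ there is a constant $C$, depending only on $j$, $\tau$ and an upper bound for $R(0)$, such that for $\tau\le t<T$,
\[
C^{-1}\le r\le C,\qquad \|h\|_{C^j(S^1)}\le C,\qquad \|h_t\|_{C^j(S^1)}\le Ce^{-ct}.
\]
\end{prop}

\begin{proof}
Corollary~\ref{pointwise} bounds $\K$ and all its $s$-derivatives. By Lemma~\ref{tangent} and Proposition~\ref{confine}, $\T$ is bounded, and so is $\T_{ss}=-\K\T$. Taylor's formula gives
\[
|\N|=|\T_s|\le2\|\T\|_\infty+\frac12\|\T_{ss}\|_\infty\le C .
\]
By \eqref{frenet}, all $s$-derivatives of $\T$ are bounded, and $[\T,\N]=1$ forces $|\T|\ge C^{-1}$.

According to \eqref{euclid}, $r=|\T|^3$ and $\partial_\theta=|\T|^2\partial_s$. Hence $r$ is bounded above and below, and all its $\theta$-derivatives are bounded. The bounds for $h$ follow from $|h|\le R$ and $h_{\theta\theta}=r-h$. Finally, by \eqref{scalar}, $\partial_\theta^jh_t$ is a linear combination of $\K_{s^2},\dots,\K_{s^{j+2}}$ with bounded coefficients, so Corollary~\ref{pointwise} gives the last estimate.
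\end{proof}

\begin{prop}\label{longtime}
The maximal solution of Proposition~\ref{short} exists on $[0,+\infty)$.
\end{prop}

\begin{proof}
Suppose that $T<+\infty$, and apply Proposition~\ref{convex} with $\tau=T/2$. As $t\to T$, the function $h(\cdot,t)$ converges in $C^\infty(S^1)$ to a limit with $r>0$. Proposition~\ref{short}, applied to the limit curve, extends the solution beyond $T$. This contradicts maximality.
\end{proof}

\begin{prop}\label{converge}
As $t\to+\infty$, the function $h(\cdot,t)$ converges exponentially in every $C^j(S^1)$ to the support function of an ellipse of area $\pi$.
\end{prop}

\begin{proof}
Integrating the bound for $h_t$ in Proposition~\ref{convex}, we find a smooth function $h_\infty$ with
\[
\|h(\cdot,t)-h_\infty\|_{C^j(S^1)}\le Ce^{-ct}\qquad\text{for } t\ge1 .
\]
The lower bound for $r$ passes to the limit, so $h_\infty$ is the support function of a strictly convex curve enclosing area $\pi$. By Corollary~\ref{pointwise} this curve has $\K\equiv1$. Thus it satisfies $\gamma_{sss}=-\gamma_s$, and it is an ellipse.
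\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Rescale so that the area is $\pi$, and combine Propositions~\ref{short}, \ref{longtime} and \ref{converge} with Corollary~\ref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By scaling we may again assume that the area is $\pi$.

(i) Choose regions $\Omega_0^i$ of area $\pi$, bounded by strictly convex curves, that converge to $\Omega_0$ in the Hausdorff metric \cite[Section 3.4]{Sch14}. They lie in a fixed ball. Let $h^i$ be the corresponding global solutions of \eqref{scalar}.

On $S^1\times[\tau,+\infty)$, the bounds of Proposition~\ref{convex} are independent of $i$. By \eqref{scalar}, all mixed space-time derivatives of $h^i$ are then bounded independently of $i$ as well. A subsequence therefore converges smoothly on compact subsets of $S^1\times(0,+\infty)$ to a solution $h$ of \eqref{scalar} with $r>0$. Its regions $\Omega_t$ have area $\pi$. Theorem~\ref{A}, applied from the time $t=1$, gives the convergence to an ellipse.

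It remains to identify the initial value. For fixed continuous $\varphi$, the map $\Omega\mapsto\int_\Omega\varphi$ is continuous on compact convex sets in the Hausdorff metric. So the conclusions of Proposition~\ref{confine} pass to the limit: the sets $\Omega_t$ lie in a fixed ball, and $\int_{\Omega_t}\varphi\to\int_{\Omega_0}\varphi$ as $t\to0$ for every $\varphi\in C_c^\infty(\mathbb{R}^2)$. By the Blaschke selection theorem, every sequence $t_j\to0$ has a subsequence along which $\Omega_{t_j}$ converges to a compact convex set $\Omega'$. The indicator functions of $\Omega'$ and $\Omega_0$ agree almost everywhere. Since $\Omega_0$ is convex with nonempty interior, $\Omega'=\Omega_0$. Hence $\Omega_t\to\Omega_0$.

(ii) For $t_0<t<T$, Proposition~\ref{decay} gives $\Q(t)\le(e^{c_0(t-t_0)}-1)^{-1}$. Letting $t_0\to-\infty$, we find $\Q\equiv0$, and hence $\LL\equiv2\pi$. By Proposition~\ref{monotone}, $\K_s\equiv0$. So the velocity vanishes, and $\K\equiv1$ by \eqref{range}. The solution is a stationary ellipse.
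\end{proof}

\end{document}
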